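\documentclass{article}
\usepackage{amsthm,a4wide,amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Step}[2]{\smallskip\noindent\textbf{Step #1} (#2).}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\plimsup}{P-lim\,sup}
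\DeclareMathOperator{\tr}{trace}
\begin{document}
\title{Nonlocal Effective Equations for Control Problems\\ with Fast Unbounded Stochastic Volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the limit of stochastic control problems driven by a fast, unbounded volatility. For any rapidly mixing Markov volatility with tight integrated variance, and any correlation with the assets, the value functions converge along subsequences. The effective equation is given by a nonlinear L\'evy--Khintchine formula in which each jump is itself a control problem. We compute it for the Barndorff-Nielsen--Shephard, Heston and rough Heston models. The limit value is in general not determined by the law of the limit prices.
\end{abstract}

\section{Introduction}
The subject of this paper is the controlled system in $\R^n$
\begin{equation}\label{sde}
dX(s)=f(X(s),Y^\eps(s),u(s))\,ds+\sigma(X(s),Y^\eps(s),u(s))\,dW(s),\qquad X(t)=x .
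\end{equation}
Here $W$ is a Brownian motion, $u$ is the control, and the volatility factor $Y^\eps$ forgets its past in a time that vanishes with $\eps$. For a bounded continuous payoff $g$ we look for the limit, as $\eps\to0$, of the value function
\begin{equation}\label{value}
V^\eps(t,x):=\esssup_{u(\cdot)}\E[g(X(T))\mid\F_t].
\end{equation}

Fast factors were popularized in finance by Fouque, Papanicolaou and Sircar \cite{FPS}. Using the viscosity methods of \cite{AB}, Bardi, Cesaroni and Manca \cite{BCM} treated control problems with a diffusive factor. Bardi, Cesaroni and Scotti \cite{BCS} treated an Ornstein--Uhlenbeck factor driven by a pure jump L\'evy process. In both cases the limit solves the \emph{averaged equation}
\begin{equation}\label{avg}
-V_t-\int G_yV\,\mu(dy)=0,
\end{equation}
where $G_y$ is the Bellman operator of \eqref{sde} with the factor frozen at $y$, and $\mu$ is the invariant law. The extensions to unbounded data \cite{BK} and to stable noise \cite{ZZZ} also lead to averaged Hamiltonians. The theorem of \cite{BCS} needs coefficients bounded in $y$ and excludes subordinators. It therefore leaves out the model that motivates it, that of Barndorff-Nielsen and Shephard \cite{BNS} (BNS for short), where the variance is linear in $y$ and the driver is a subordinator. Moreover, the jumps of the volatility leave no trace in the form of \eqref{avg}.

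Without control, it is known that a fast unbounded volatility can make prices jump in the limit. The Heston model with large volatility of volatility converges to a normal inverse Gaussian process \cite{Me,AD}, and there are similar results for Volterra models \cite{BF,AAS}. McCrickerd \cite{Mc} describes the price excursions hidden in these jumps. Zhang \cite{Z} obtains effective jump generators for diffusions subject to heavy-tailed bursts of activity. These are the works closest to ours. As far as we know, none of them involves a control.

Our main result, Theorem \ref{main}, has two parts. The first concerns every rapidly mixing Markov factor with tight integrated variance. Along a subsequence that does not depend on $f,\sigma,g$, the value functions converge to the unique viscosity solution of
\begin{equation}\label{LKintro}
-V_t-\int G_yV\,\mu(dy)-\int \tilde G_yV\,\beta(dy)
-\mathrm{p.v.}\sup_{u(\cdot)}\int\big[V(t,X^{x,u}_\zeta)-V(t,x)\big]\,d\n=0 .
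\end{equation}
The measure $\beta$ lives at infinity, where $\tilde G_y$ is the recession operator of $G_y$. The last term is due to bursts of volatility. A burst takes no calendar time but accumulates a variance $\zeta>0$, and the controller keeps acting while it lasts. Thus the L\'evy measure of the classical formula is replaced by a measure $\n$ on a \emph{filtered} space, whose filtration describes what the controller learns during the burst. As a consequence we get a necessary and sufficient condition for the validity of \eqref{avg} (Corollary \ref{iff}).

The second part gives the effective operator explicitly for a class of affine factors, which need not be Markovian. For the BNS model the nonlocal term is
\[
\int_0^\infty (S_zV-V)\,\nu(dz),
\]
where $S_z$ is the nonlinear semigroup generated by $\tilde G_\infty$. This is Bochner's formula for a fully nonlinear operator, and for a driver with power tails it is a fractional power of that operator. For the Heston and rough Heston models the nonlocal term is the Dirichlet-to-Neumann map of a Bellman equation in a half-space, a nonlinear relative of the extension in \cite{CS}. A different notion of subordination for nonlinear semigroups, which averages the semigroup itself, is studied in \cite{CG}.

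One cannot obtain these limits by first passing to the limit in the prices and then optimizing. In Section \ref{7} we exhibit a BNS model and a Heston model that have the same limit for all uncontrolled problems and different limits for a controlled one. We also show that the limit of Merton's problem is not Merton's problem in the limit L\'evy market.

The proofs use neither correctors nor a strong maximum principle. We stretch time as in singular control \cite{KM} and use martingale measures \cite{EM}. To keep track of information in a weak limit, we adjoin a countable family of nearly optimal controls to the state; this is in the spirit of adapted distributions \cite{HK,BPSZ}. The convergence argument is a version of that of Barles and Souganidis \cite{BS}, with semilimits taken in probability. The comparison proof follows the pattern of \cite{CIL,BI}. Throughout, the factor is not influenced by $X$ or $u$. We do not prove that every abstract triple $(\mu,\beta,\n)$ occurs, although every subordinator occurs as a limit of integrated variances.

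Sections \ref{2} and \ref{3} present the control system and the two classes of factors. Section \ref{4} defines the effective equation and proves the comparison principle. Section \ref{5} identifies the effective operator, Section \ref{6} proves convergence, and Section \ref{7} treats the financial models.

\section{Standing assumptions on the control system}\label{2}
Let $E$ be an open dense subset of a compact metric space $\bar E$. Let $w:E\to[1,\infty)$ be continuous and tend to $+\infty$ at $\partial E:=\bar E\setminus E$, and set $1/w=0$ on $\partial E$. The case to keep in mind is
\begin{equation}\label{half}
E=[0,\infty),\qquad \bar E=[0,\infty],\qquad w(y)=1+y .
\end{equation}
We fix the dimensions $n$ of $X$ and $r$ of $W$, and a compact metric space $U$ of control values. The following is always assumed.

\begin{assumption}\label{A1}
The functions $\tilde f:=f/w$ and $\tilde\sigma:=\sigma/\sqrt w$ extend continuously to $\R^n\times\bar E\times U$. They are Lipschitz in $x$, uniformly in $(y,u)$.
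\end{assumption}

The matrix $\sigma$ may be degenerate. Let $\D$ be the space of smooth functions on $\R^n$ that are constant outside a compact set. For $\phi\in\D$ and $y\in\bar E$ put
\[
\tilde G_y\phi(x):=\max_{u\in U}\Big\{\tilde f(x,y,u)\cdot D\phi(x)+\tfrac12\tr\big(\tilde\sigma\tilde\sigma^T(x,y,u)D^2\phi(x)\big)\Big\},
\]
and $G_y:=w(y)\tilde G_y$ for $y\in E$.

For each $\eps$ we are given a filtered probability space satisfying the usual conditions. It carries a Brownian motion $W$ and a progressive $E$-valued process $Y^\eps$ whose \emph{clock}
\[
\Lambda^\eps(t,t'):=\int_t^{t'}w(Y^\eps(s))\,ds
\]
is finite. We do not assume that $W$ and $Y^\eps$ are independent. Controls are progressive $U$-valued processes. For $\phi\in C_b(\R^n)$ we set
\[
Q^\eps_{t,t'}\phi(x):=\esssup_u\E[\phi(X(t'))\mid\F_t],
\]
where $X$ solves \eqref{sde}. Thus $V^\eps(t,x)=Q^\eps_{t,T}g(x)$. A constant discount rate would only multiply this by a deterministic factor.

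If we use $s=\Lambda^\eps(t,\cdot)$ as the time variable, the system becomes
\begin{equation}\label{clock}
dX_s=\tilde f(X_s,Y_s,u_s)\,ds+\tilde\sigma(X_s,Y_s,u_s)\,d\tilde W_s,\qquad X_0=x .
\end{equation}
Here $\tilde W$ is the time change of $\int\sqrt{w(Y^\eps)}\,dW$, hence a Brownian motion. The horizon $t'$ becomes the stopping time $\zeta=\Lambda^\eps(t,t')$. We shall use three standard facts.

\begin{itemize}
\item[(S1)] \emph{Stability.} On bounded time intervals \eqref{clock} satisfies the usual estimates for Lipschitz equations. Hence, if $\zeta$ ranges in a tight family, so does $X_\zeta$. Moreover $X_\zeta$ changes little in probability, uniformly in $u$, under small changes of the initial point, the initial time or the horizon. The same holds for changes of the coefficients that keep the Lipschitz and growth bounds and are small in measure, locally uniformly in $(x,u)$. Finally, $X_\zeta$ is continuous with respect to convergence in measure of the control.
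\item[(S2)] \emph{Pasting.} Controls can be pasted along events of $\F_t$. Hence the essential suprema are increasing limits and commute with conditional expectations, and $L^1$ bounds that are uniform in $u$ pass to them.
\item[(S3)] \emph{Markov data.} By (S1) it suffices to use step controls with values in finite sets, for which the value is computed by backward induction. Suppose that the factor, the increments of the noise and the horizon are governed by a process that is Markov for the given filtration. Then the conditional value is a Borel function of its present state, determined by its transition law.
\end{itemize}

For uniformly bounded random variables $\xi_\eps$ we write
$\plimsup\xi_\eps:=\inf\{c:\ \PP(\xi_\eps>c)\to0 \text{ as }\eps\to0\}$.

\section{The fast subsystem}\label{3}
We consider two classes of factors. In both we shall find a function $\Psi$ with $\Psi(0+)=0$ such that
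\begin{equation}\label{T}
\plimsup\ \E\big[1-e^{-q\Lambda^\eps(t,t+h)}\mid\F_t\big]\le h\Psi(q)\qquad (q>0,\ 0\le t<t+h\le T).
\end{equation}

\subsection{Mixing Markov volatility}
\begin{assumption}\label{A2}
$Y^\eps$ is a Borel function of an adapted c\`adl\`ag process $\Xi^\eps$ with values in a Polish space. There is a Markov family $(\PP^\eps_\xi)$, under which $W$ is a Brownian motion and the clock is finite, such that $(\Xi^\eps(t+\cdot),W(t+\cdot)-W(t))$ has conditional law $\PP^\eps_{\Xi^\eps(t)}$ given $\F_t$. The transition function $p^\eps_h$ of $\Xi^\eps$ has an invariant probability $\pi^\eps$, and:
\begin{itemize}
\item[i)] $\E\|p^\eps_h(\Xi^\eps(t),\cdot)-\pi^\eps\|_{TV}\to0$ as $\eps\to0$, for all $t\ge0$ and $h>0$;
\item[ii)] $\Lambda^\eps(0,1)$ is tight, and $\lim_{h\to0}\limsup_{\eps\to0}\E[\Lambda^\eps(0,h)\wedge1]=0$.
\end{itemize}
\end{assumption}

The last condition only excludes a burst at time $0$. The proof below shows that it is automatic for a stationary factor.

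\begin{example}
Let $\Xi$ be any Markov process that is ergodic in total variation, in any dimension and with any correlation with the noise. Let $Y^\eps(t)$ be a function of $\Xi(t/\eps)$, which may depend on $\eps$. Then i) holds, and ii) is a condition on the normalization.
\end{example}

Let $\PP^\eps_\pi$ be the stationary law, and let $\bar Q^\eps_h\phi(x)$ be the mean of $Q^\eps_{0,h}\phi(x)$ under it.

\begin{lemma}\label{mix}
Under Assumption \ref{A2} there is $\Psi$ with $\Psi(0+)=0$ such that \eqref{T} holds and
\begin{equation}\label{Tpi}
\limsup_{\eps\to0}\E^\eps_\pi\big[1-e^{-q\Lambda^\eps(0,h)}\big]\le h\Psi(q).
\end{equation}
Moreover $Q^\eps_{t,t+h}\phi(x)-\bar Q^\eps_h\phi(x)\to0$ in probability, for all $t,h,x$ and $\phi\in C_b$.
\end{lemma}
\begin{proof}
Call $a_\eps$ the expectation in \eqref{Tpi}. For $h\le1/4$, the interval $[0,1]$ contains $N\ge1/(4h)$ intervals $[(2i-1)h,2ih]$. Conditioning successively and using i), we get
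\[
\E e^{-q\Lambda^\eps(0,1)}\le(1-a_\eps)^N+o(1).
\]
This gives \eqref{Tpi} with $\Psi(q):=4\limsup_\eps(-\log\E e^{-q\Lambda^\eps(0,1)})$, and $\Psi(0+)=0$ by tightness. Larger $h$ follow by subadditivity.

For $t>0$ the law of $\Xi^\eps(t)$ is asymptotically $\pi^\eps$ in total variation. Together with ii), this shows that for every $t\ge0$
\begin{equation}\label{sc}
\lim_{s\to0}\limsup_{\eps\to0}\E[\Lambda^\eps(t,t+s)\wedge1]=0 .
\end{equation}
Now $\Lambda^\eps(t,t+h)\le\Lambda^\eps(t,t+s)+\Lambda^\eps(t+s,t+s+h)$. By i), the conditional law of the last term given $\F_t$ is asymptotically the stationary one. Letting $s\to0$ gives \eqref{T}.

By \eqref{sc}, (S1) and (S2), the $L^1$ distance between $Q^\eps_{t,t+h}\phi(x)$ and $\E[Q^\eps_{t+s,t+s+h}\phi(x)\mid\F_t]$ vanishes as $\eps\to0$ and then $s\to0$. By (S3) and i), the latter variable is $\bar Q^\eps_h\phi(x)+o(1)$ in $L^1$.
\end{proof}

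\subsection{Affine volatility}
Let $K$ be a completely monotone probability density on $(0,\infty)$. Put $K_\eps(t)=K(t/\eps)/\eps$ and $\bar K_\eps(t)=\int_t^\infty K_\eps$.

\begin{assumption}\label{A3}
The state space is \eqref{half}, and $Y^\eps\ge0$ is a solution of
\begin{equation}\label{volt}
Y^\eps(t)=y_0\bar K_\eps(t)+\int_0^tK_\eps(t-s)\Big(dZ^\eps(s)+\sqrt{Y^\eps(s)}\,\gamma\cdot dW(s)\Big),
\end{equation}
understood after integration in $t$. Here $y_0\ge0$, $\gamma\in\R^r$, and $Z^\eps$ is a subordinator for the given filtration. Its Laplace exponent $\psi_\eps$ converges pointwise to
\[
\psi(p)=bp+\int_0^\infty(1-e^{-pz})\,\nu(dz).
\]
If $\gamma=0$, we also assume that $\chi_\eps(p):=\eps\psi_\eps(p/\eps)$ converges pointwise to a function $\chi$.
\end{assumption}

By Helly's theorem, both convergences hold along a subsequence as soon as $Z^\eps(1)$ is tight. Uniqueness for \eqref{volt} is not needed.

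\begin{example}
For $K(t)=e^{-t}$ the equation is $\eps\,dY=-Y\,dt+dZ^\eps+\sqrt Y\,\gamma\cdot dW$. This is the BNS model if $\gamma=0$, and the Heston model if $Z^\eps(t)=bt$. If $Z^\eps(t)=bt$ and $K$ has Laplace transform $1/(1+p^{H+1/2})$ with $0<H<1/2$, it is the rough Heston model; see \cite{ALP} for existence.
\end{example}

If $\gamma\ne0$ we set $\mu=\delta_0$. If $\gamma=0$ we define $\mu$ by
\[
\int e^{-py}\mu(dy)=\exp\Big(-\int_0^\infty\chi(pK(s))\,ds\Big).
\]
By concavity, $\psi_\eps(p)\le\psi_\eps(p_0)(1+p/p_0)$ for every $p_0>0$. Hence $\chi(p)\le bp$, and $\mu$ is a probability measure with mean $\bar y\le b$. Let $\Phi(q)$ be the positive root $p$ of $p+|\gamma|^2p^2/2=q$, and let $A(t)=\int_0^tY^\eps$.

\begin{lemma}\label{aff}
Under Assumption \ref{A3} there are constants $\rho_\eps\to0$ such that
\[
R(t):=\rho_\eps+Z^\eps(t)+\int_0^t\sqrt{Y^\eps}\,\gamma\cdot dW-A(t)\ge0\qquad\text{on }[0,T].
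\]
The following limits hold in probability, for times in $[0,T]$:
\begin{itemize}
\item[i)] $R(t)\to0$;
\item[ii)] $\E[e^{-q(A(t+h)-A(t))}\mid\F_t]\to e^{-h\psi(\Phi(q))}$, so that \eqref{T} holds;
\item[iii)] if $\gamma=0$, then $h^{-1}\int_t^{t+h}\delta_{Y^\eps(s)}\,ds\to\mu$ weakly.
\end{itemize}
\end{lemma}
\begin{proof}
The Laplace transform $\hat K$ is a Stieltjes function, so $1/\hat K$ is a Bernstein function \cite[Thm.~7.3]{SSV}. Thus $1/\hat K(\eps p)=1+p\hat\ell_\eps(p)$ for a nonnegative measure $\ell_\eps$ on $[0,\infty)$. It follows that $\bar K_\eps=K_\eps*\ell_\eps$ and that $\rho_\eps:=y_0\ell_\eps([0,T])\to0$. Let
\[
N(t)=y_0\ell_\eps([0,t])+Z^\eps(t)+\int_0^t\sqrt{Y^\eps}\,\gamma\cdot dW .
\]
Equation \eqref{volt} says that $A=K_\eps*N$. Therefore
\begin{equation}\label{conv}
\int_0^t(N-A)\,ds=(\bar K_\eps*N)(t)=(\ell_\eps*A)(t).
\end{equation}
The right-hand side is nondecreasing, so $R\ge N-A\ge0$.

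For $p=\Phi(q)$, the process $\exp(-pR(t)-qA(t)+t\psi_\eps(p))$ is a local martingale by It\^o's formula, and it is bounded. Hence
\begin{equation}\label{mart}
\E\big[e^{-pR(t+h)-q(A(t+h)-A(t))}\mid\F_t\big]=e^{-pR(t)-h\psi_\eps(p)} .
\end{equation}
Taking $t=0$, $h=T$ and $q$ small, we see that $A(T)$ is tight. So is $\sup_{[0,T]}|N|$. Since $\int_0^T\bar K_\eps\to0$, \eqref{conv} gives $\int_0^TR\,dt\to0$ in probability. By \eqref{mart},
\[
\E e^{-pR(t)}\ge e^{-h\psi_\eps(p)}\,\frac1h\int_{t-h}^t\E e^{-pR(s)}\,ds .
\]
Letting $\eps\to0$ and then $h\to0$ proves i) for $t>0$, while $R(0)=\rho_\eps$. Then ii) follows from \eqref{mart}.

For iii), let $Y^{\eps,S}(t)$ be the part of the integral in \eqref{volt} over $[t-S\eps,t]$. The remaining part has Laplace exponent, at the point $1$,
\[
\int_{S\eps}^t\psi_\eps(K_\eps(s))\,ds\le\psi_\eps(p_0)\Big(t+\frac1{p_0}\int_S^\infty K\Big).
\]
This is uniformly small if we choose $p_0$ small and then $S$ large. The Laplace exponent of $Y^{\eps,S}(t)$ is $\int_0^S\chi_\eps(pK(s))\,ds$, which converges to $\int_0^S\chi(pK(s))\,ds$. Values of $Y^{\eps,S}$ at times more than $S\eps$ apart are independent. Hence the time average of $e^{-pY^{\eps,S}}$ has vanishing variance, and iii) follows on letting $S\to\infty$.
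\end{proof}

\section{The effective equation}\label{4}
\subsection{Environments and bursts}
An \emph{environment} is a filtered space $(\Omega,(\G_s),\n)$, where $\n$ is a finite measure, equipped with:
\begin{itemize}
\item a finite stopping time $\zeta$;
\item a compact metric space $\Theta$ and a continuous map $y:\Theta\to\bar E$;
\item a predictable probability kernel $m_s(d\theta)$, and a vector $M$ of $r$ mutually orthogonal continuous martingale measures on $\Theta$ with intensity $m_s(d\theta)\,ds$, in the sense of \cite{EM}.
\end{itemize}
Martingales refer to the normalized measure, and $\n[\cdot]$ denotes integration. A control is a predictable map $u(s,\omega,\theta)\in U$, and the state equation is
\[
dX_s=\int_\Theta\tilde f(X_s,y(\theta),u(s,\theta))\,m_s(d\theta)\,ds+\int_\Theta\tilde\sigma(X_s,y(\theta),u(s,\theta))\,M(ds,d\theta).
\]
Equation \eqref{clock} is the case $\Theta=\bar E$, $m_s=\delta_{Y_s}$, $M(ds,d\theta)=\delta_{Y_s}(d\theta)\,d\tilde W_s$. The general case allows for fast oscillations that survive in a limit. Fact (S1) holds for it as well.

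Let $X^\delta$ be equal to $x$ up to time $\delta\ge0$ and solve the state equation afterwards. Define
\[
\J^\delta_\n\phi(x):=\sup_u\n\big[\phi(X^\delta_\zeta)-\phi(x);\ \zeta>\delta\big],\qquad \J_\n:=\J^0_\n,\qquad
\lambda^\delta_\n:=\n\Big[\int_0^{\zeta\wedge\delta}y_\#m_s\,ds\Big].
\]
A family of environments is \emph{tight} if $\sup\n[\zeta\wedge1]<\infty$ and $\sup\n(\zeta>L)\to0$ as $L\to\infty$. The total masses may be unbounded.

The basic example is the \emph{block} of length $h$ associated with $\eps$, $t$ and an event $\Gamma\in\F_t$ of positive probability. It is the environment \eqref{clock} with $\zeta=\Lambda^\eps(t,t+h)$ and $\n=h^{-1}\PP(\cdot\mid\Gamma)$. For a block,
\begin{equation}\label{block}
\J_\n\phi(x)=\frac{\E[Q^\eps_{t,t+h}\phi(x)\mid\Gamma]-\phi(x)}h,\qquad \int_0^\zeta\frac{ds}{w(Y_s)}=h .
\end{equation}
Its mean occupation measure $\mu_\n:=\E[h^{-1}\int_t^{t+h}\delta_{Y^\eps(s)}ds\mid\Gamma]$ satisfies
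\begin{equation}\label{occ}
\|\mu_\n-w^{-1}\lambda^\delta_\n\|_{TV}\le h\,\n(\zeta>\delta).
\end{equation}

A \emph{problem} is a quadruple $\mathsf p=(f,\sigma,\phi,x)$ with $\phi\in\D$. We say that problems converge if the following hold: the points $x$ converge; $\tilde f,\tilde\sigma$ converge locally uniformly, with bounded Lipschitz constants; and $\phi$ converges in $C^3$, with $D\phi$ supported in a fixed ball. By separability we can fix a countable set $\mathcal P$ such that every problem is the limit of a sequence in $\mathcal P$.

\begin{lemma}\label{split}
On a tight family of environments, for every problem,
\begin{equation}\label{spl}
\lim_{\delta\to0}\ \sup_\n\Big|\J_\n\phi(x)-\int\tilde G_y\phi(x)\,\lambda^\delta_\n(dy)-\J^\delta_\n\phi(x)\Big|=0 .
\end{equation}
Moreover, for each $\delta\ge0$, $\J^\delta_\n\phi(x)$ is continuous in the problem, uniformly in $\n$.
\end{lemma}
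\begin{proof}
Let $a=\n[\zeta\wedge1]$ and $\delta\le1\le L$, so that $\n[\zeta\wedge L]\le La$. Let $X,X'$ start at time $0$ from $x,x'$, and use the same control for $X$, $X'$ and $X^\delta$. Then
\begin{align}
\n\Big[\sup_{s\le\zeta\wedge L}|X_s-x|^2\Big]&\le C_L(1+|x|^2)\,a,\label{e1}\\
\n\Big[\int_0^{\zeta\wedge L}|X_s-X'_s|^2ds\Big]&\le C_L|x-x'|^2\,a,\label{e2}\\
\n\Big[\sup_{s\le\zeta\wedge L}|X_s-X^\delta_s|^4\Big]&\le C_L(1+|x|^4)\,\delta a.\label{e3}
\end{align}
The first two bounds follow from the Burkholder--Davis--Gundy and Gronwall inequalities, applied to $X-x$ and to $X-X'-(x-x')$ stopped at $\zeta$. The source terms are multiples of $\n[\zeta\wedge L]$, so the total mass does not enter. The same argument gives \eqref{e3} up to time $\delta$, with source term $\n[(\zeta\wedge\delta)^2]\le\delta a$. After time $\delta$ we use the Lipschitz dependence on the initial point, conditionally on $\G_\delta$.

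Let $\mathcal L_s$ be the generator associated with the control. The function $\mathcal L_s\phi$ is bounded and Lipschitz in $x$, and
\[
\n[\phi(X_{\zeta\wedge L})-\phi(x)]=\n\Big[\int_0^{\zeta\wedge L}\mathcal L_s\phi(X_s)\,ds\Big].
\]
Replace $X$ by $X^\delta$ on the right. By H\"older's inequality and \eqref{e3}, the error is at most
\[
C\,\n[(\zeta\wedge L)^{4/3}]^{3/4}(C_L\delta a)^{1/4}\le C'_L\,a\,\delta^{1/4}.
\]
The new right-hand side equals
\[
\n\Big[\int_0^{\zeta\wedge\delta}\mathcal L_s\phi(x)\,ds\Big]+\n[\phi(X^\delta_{\zeta\wedge L})-\phi(x);\ \zeta>\delta].
\]
Removing the truncation at $L$ costs $C\n(\zeta>L)$. The two terms depend on the control before and after $\delta$ respectively, so they can be maximized separately. By measurable selection, the supremum of the first is $\int\tilde G_y\phi(x)\,\lambda_\n^\delta(dy)$. This proves \eqref{spl}, uniformly along convergent sequences of problems.

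For $\delta>0$ the continuity follows from (S1), because $\n(\zeta>\delta)$ is bounded. For $\delta=0$ it then follows from \eqref{spl}.
\end{proof}

A \emph{burst} is defined like an environment, with three changes:
\begin{itemize}
\item $\n$ may be infinite, but $\zeta>0$ and $\n[\zeta\wedge1]<\infty$;
\item the martingale property is required after time $\delta$ under $\n(\cdot\mid\zeta>\delta)$, for each $\delta>0$;
\item $y(\theta)\in\partial E$ for $m_s$-a.e.\ $\theta$, at almost every $(s,\omega)$ with $s<\zeta$.
\end{itemize}
The principal value in \eqref{LKintro} means
\[
\N\phi(x):=\lim_{\delta\to0}\J^\delta_\n\phi(x).
\]
This limit exists. Indeed, the restrictions of $\n$ to $\{\zeta>\delta'\}$, with time shifted by $\delta'$, form a tight family of environments. By \eqref{spl} and $\n[\zeta\wedge\delta]\to0$, we get $\J_\n^{\delta'}\phi(x)-\J_\n^{\delta'+\delta}\phi(x)\to0$ as $\delta,\delta'\to0$.

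\subsection{Comparison principle}
We call $\A$ a \emph{limit operator} if there is a tight sequence of environments such that $\J_{\n_j}\phi(x)\to\A\phi(x)$ for all $\phi\in\D$ and all $x$. The effective problem is
\begin{equation}\label{eff}
-V_t-\A V=0\quad\text{in }(0,T)\times\R^n,\qquad V(T,\cdot)=g .
\end{equation}
A bounded upper semicontinuous function $v$ on $[0,T]\times\R^n$ is a \emph{viscosity subsolution} of the equation if $-\vartheta'(t)-\A\phi(x)\le0$ whenever $\phi\in\D$, $\vartheta\in C^1(\R)$, $0<t<T$, and $v-\phi-\vartheta$ attains at $(t,x)$ its maximum over $I\times\R^n$, for some neighbourhood $I$ of $t$. Supersolutions are defined symmetrically. If $\A$ is local, a bounded viscosity solution in the usual sense is also one in this sense.

\begin{theorem}[Comparison Principle]\label{comp}
Let $\A$ be a limit operator, $v$ a subsolution and $v'$ a supersolution, with $v(T,\cdot)\le v'(T,\cdot)$. Then $v\le v'$ in $(0,T]\times\R^n$.
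\end{theorem}
\begin{proof}
Write $\J_j=\J_{\n_j}$ and $\x=(t,x)$, and suppose that the conclusion is false.

\Step{1}{Doubling the variables}
Let
\[
v^\alpha(\x)=\max_{\x_*}\{v(\x_*)-\alpha|\x-\x_*|^2\},\qquad v'_\alpha(\x')=\min_{\x'_*}\{v'(\x'_*)+\alpha|\x'-\x'_*|^2\}.
\]
From now on the starred points are optimal in these formulas. Fix $\kappa>0$ such that $v-v'-\kappa/t$ is positive somewhere. For small $\varsigma>0$, maximize
\[
F(\x,\x')=v^\alpha(\x)-v'_\alpha(\x')-\alpha|\x-\x'|^2-\kappa/t-\varsigma\log(1+|x|^2)
\]
over $t\in(0,T]$, $t'\in[0,T]$ and $x,x'\in\R^n$. Put $e=|\x_*-\x|^2+|\x-\x'|^2+|\x'-\x'_*|^2$. By the penalization lemma \cite[Prop.~3.7]{CIL}, at maximum points $\alpha e\to0$ as $\alpha\to\infty$, and the four times stay in a compact subset of $(0,T)$.

Near a maximum point $F$ is semiconvex. We apply the theorems of Alexandrov and Jensen \cite[Thm.~A.2, Lemma A.3]{CIL}. They give a smooth perturbation $\varrho$, supported in a fixed ball and arbitrarily small in $C^2$, such that $F+\varrho$ has a global maximum at a nearby point where $v^\alpha$ and $v'_\alpha$ are twice differentiable. We call this point $(\x,\x')$. If $\varrho$ is small enough, the statements about $e$ and the times remain true. The first order conditions give
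\begin{equation}\label{c1}
-\partial_tv^\alpha(\x)+\partial_tv'_\alpha(\x')\ge\kappa/T^2-C\|\varrho\|_{C^2}.
\end{equation}

\Step{2}{Using the equation}
Set $\mathsf v=v^\alpha(t,\cdot+x-x_*)$ and $\mathsf v'=v'_\alpha(t',\cdot+x'-x'_*)$. We claim that
\begin{equation}\label{c2}
-\partial_tv^\alpha(\x)\le\liminf_j\J_j\mathsf v(x_*),\qquad -\partial_tv'_\alpha(\x')\ge\limsup_j\J_j\mathsf v'(x'_*).
\end{equation}
Let $d=|\cdot-x_*|^2\wedge1$, $0<\eta<1$ and $\rho>1$. The function $\mathsf v$ is bounded, continuous, and twice differentiable at $x_*$. So there is $\phi\in\D$, equal to $\sup v+1$ outside a compact set, with
\[
\mathsf v+\eta d\le\phi\le\mathsf v+3\eta d+C\,1_{\{|\cdot-x_*|>\rho\}},
\]
where $C$ depends only on $\|v\|_\infty$. For $s$ near $t_*$, all $\xi\in\R^n$, and a large constant $C'$, we have
\[
v(s,\xi)-\alpha|\x-\x_*|^2\le v^\alpha((s,\xi)+\x-\x_*)\le\phi(\xi)+\partial_tv^\alpha(\x)(s-t_*)+C'(s-t_*)^2,
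\]
with equality at $\x_*$. The second inequality follows from Taylor's expansion for $\xi$ near $x_*$, and from continuity and the margin $\eta d$ elsewhere. Hence $-\partial_tv^\alpha(\x)\le\A\phi(x_*)=\lim_j\J_j\phi(x_*)$. By \eqref{e1},
\[
\J_j\phi(x_*)\le\J_j\mathsf v(x_*)+C(x_*)\,\eta+C_L(x_*)\,\rho^{-2}+C\,\n_j(\zeta>L).
\]
Letting $\rho\to\infty$, $L\to\infty$ and $\eta\to0$ gives the first inequality in \eqref{c2}. The second is symmetric.

\Step{3}{Coupling}
Let $X,X'$ start from $x_*,x'_*$, with the same control. Since $F+\varrho$ is maximal at $(\x,\x')$,
\[
\mathsf v(X_s)-\mathsf v'(X'_s)-\mathsf v(x_*)+\mathsf v'(x'_*)\le\Upsilon(X_s+x-x_*,X'_s+x'-x'_*)-\Upsilon(x,x'),
\]
where $\Upsilon(\xi,\xi')=\alpha|\xi-\xi'|^2+\varsigma\log(1+|\xi|^2)-\varrho(t,\xi,t',\xi')$. By Assumption \ref{A1}, the It\^o drift of the right-hand side is at most
\[
C\big(\alpha|X_s-X'_s|^2+\alpha e+\varsigma\big)+O(\|\varrho\|_{C^2}).
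\]
We stop at $\zeta\wedge L$, use \eqref{e2}, and take the supremum over the controls. This gives
\[
\J_j\mathsf v(x_*)-\J_j\mathsf v'(x'_*)\le C_L(\alpha e+\varsigma)+C\,\n_j(\zeta>L)+O(\|\varrho\|_{C^2}),
\]
where $C$ and $C_L$ do not depend on $j,\alpha,\varsigma,\varrho$. Choosing $L$, $\varsigma$, $\alpha$ and $\varrho$ in this order, we contradict \eqref{c1} and \eqref{c2}.
\end{proof}

\section{Cell problem}\label{5}
The role of the cell problem is played by a control problem on a block whose length is small, but large compared with the memory of the factor. We say that the model is \emph{consistent} with $\A$ along $h_j\to0$ if, for all $\phi\in\D$, $x\in\R^n$ and $t_j\in[0,T-h_j]$,
\begin{equation}\label{C}
\lim_{j\to\infty}\ \plimsup_{\eps\to0}\Big|\frac{Q^\eps_{t_j,t_j+h_j}\phi(x)-\phi(x)}{h_j}-\A\phi(x)\Big|=0 .
\end{equation}

\subsection{A nonlinear L\'evy--Khintchine formula}
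\begin{theorem}\label{LK}
Let $(\n_j)$ be a tight sequence of blocks with lengths $h_j\to0$. Along a subsequence, $\mu_{\n_j}$ converges weakly to a probability $\mu$ on $E$ with $\int w\,d\mu<\infty$. Moreover there are a finite measure $\beta$ on $\partial E$ and a burst $\n$ such that, for every problem, $\J_{\n_j}\phi(x)$ converges along this subsequence to
\begin{equation}\label{LKf}
\A\phi(x)=\int_EG_y\phi(x)\,\mu(dy)+\int_{\partial E}\tilde G_y\phi(x)\,\beta(dy)+\N\phi(x).
\end{equation}
\end{theorem}
\begin{proof}
We pass to subsequences without relabelling.

\Step{1}{The local part}
We may assume that the measures $\n_j(\zeta\in\cdot)$ converge vaguely on $(0,\infty)$. Choose $\delta_i\downarrow0$ that are not atoms of the limit. We may also assume that $\lambda^{\delta_i}_{\n_j}\to\lambda^i$ weakly on $\bar E$, for each $i$. The $\lambda^i$ decrease to a finite measure $\lambda$. By \eqref{occ}, $\mu_{\n_j}\to w^{-1}\lambda^i$ for each $i$, so the limit is $\mu:=w^{-1}\lambda$. This is a probability carried by $E$, and $\lambda=w\mu+\beta$ with $\beta:=\lambda|_{\partial E}$.

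By Lemma \ref{split}, it remains to construct a burst such that
\begin{equation}\label{goal}
\J^{\delta_i}_{\n_j}\phi(x)\to\J^{\delta_i}_\n\phi(x)\qquad\text{for all $i$ and all problems in }\mathcal P.
\end{equation}

\Step{2}{Construction of the burst}
For $\mathsf p\in\mathcal P$ and $i\in\mathbb N$, let $u_j^{\mathsf p,i}$ be a $1/j$-optimal control for $\J^{\delta_i}_{\n_j}$ and the problem $\mathsf p$. Let $\Theta=\bar E\times U^{\mathcal P\times\mathbb N}$, and let $y$ be the first projection. Consider the $\Theta$-valued process $\theta_j(s)=(Y_s,(u_j^{\mathsf p,i}(s))_{\mathsf p,i})$. With $(\varphi_l)$ dense in $C(\Theta)$, put
\[
m_j(ds,d\theta)=\delta_{\theta_j(s)}(d\theta)\,ds,\qquad M^l_j(s)=\int_1^s\varphi_l(\theta_j)\,d\tilde W\quad(s>0).
\]
The variable $\omega_j=(\zeta,m_j,(M_j^l)_l)$ takes values in the Polish space
\[
\Omega=(0,\infty)\times\mathcal M\times C((0,\infty);\R^r)^{\mathbb N}.
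\]
Here $\mathcal M$ is the vaguely compact set of measures on $[0,\infty)\times\Theta$ whose first marginal is Lebesgue measure, and paths carry the topology of local uniform convergence.

The set $\{\zeta>\delta_i\}$ has bounded $\n_j$-measure and increases with $i$. On it, the increments of $M_j^l$ after time $\delta_i$ are those of a martingale with Lipschitz bracket. Hence, for each $i$, the laws of $\omega_j$ restricted to $\{\zeta>\delta_i\}$ are tight, and we may assume that they converge. The limits are compatible, by the choice of $\delta_i$. They define a measure $\n$ on $\Omega$ with $\n[\zeta\wedge1]<\infty$.

Let $\G^0_s$ be generated by $\zeta\wedge s$, the restriction of $m$ to $[0,s]\times\Theta$, and the increments of the $M^l$ in $(0,s]$. Let $(\G_s)$ be its right-continuous completion, for which $\zeta$ is a stopping time. We test the martingale identities against bounded continuous functions of the variables generating $\G_s^0$ and let $j\to\infty$. We find that, after time $\delta_i$ and under $\n(\cdot\mid\zeta>\delta_i)$, the $M^l$ are continuous martingales with
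\[
d\langle M^l,M^{l'}\rangle_s=I_r\int\varphi_l\varphi_{l'}\,dm_s\,ds .
\]
By isometry they extend to a vector $M$ of martingale measures with intensity $m$.

The continuous functional $\int_{[0,\zeta]\times\Theta}w(y(\theta))^{-1}\,dm$ equals $h_j$ at $\omega_j$, by \eqref{block}. It therefore vanishes $\n$-a.e., and $\n$ is a burst.

\Step{3}{Regular controls}
Fix a problem and $\delta=\delta_i$. If $\n(\zeta>\delta)=0$, then \eqref{goal} is trivial. Otherwise we normalize all the measures on $\{\zeta>\delta\}$. Call a control $u$ on the burst \emph{regular} if it is $(\G^0_s)$-predictable and continuous at $\n(d\omega)\,m(ds,d\theta)$-almost every point $(s,\omega,\theta)$. Then $u(s,\omega_j,\theta_j(s))$ is a control on the $j$-th block. Let $X_j$ be the corresponding state, started from $x$ at time $\delta$. We claim that $\phi(X_j(\zeta))$ converges in law to $\phi(X^\delta_\zeta)$, where $X^\delta$ is controlled by $u$.

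The pairs $(\omega_j,X_j)$ are tight. By Skorokhod's theorem we may assume that a subsequence converges almost surely to some $(\omega,X)$. Regularity and the continuous mapping theorem give
\[
\int_{[\delta,s]\times\Theta}H(X_j,\theta,u(\cdot,\omega_j,\theta))\,dm_j\to\int_{[\delta,s]\times\Theta}H(X,\theta,u(\cdot,\omega,\theta))\,dm
\]
for every continuous function $H$. The moments of $X_j$ are bounded on bounded intervals, so the martingale identities pass to the limit again. In the filtration generated by $(\omega,X)$, $M$ is still a martingale measure. Moreover $N:=X-x-\int\tilde f\,dm$ is a martingale, with
\[
\langle N\rangle=\int\tilde\sigma\tilde\sigma^T\,dm,\qquad\langle N,M^l\rangle=\int\tilde\sigma\varphi_l\,dm .
\]
So $N-\int\tilde\sigma\,dM$ has zero bracket. By pathwise uniqueness $X=X^\delta$, which proves the claim.

\Step{4}{Conclusion}
The coordinate map $u(s,\omega,\theta)=\theta^{\mathsf p,i}$ is a regular control, and on the $j$-th block it gives $u_j^{\mathsf p,i}$. Hence $\limsup_j\J^\delta_{\n_j}\phi(x)\le\J^\delta_\n\phi(x)$ for the problem $\mathsf p$.

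Conversely, regular controls are dense for convergence in measure. Indeed, any control is a limit of step controls that are equal, on $(s_k,s_{k+1}]$, to a finitely valued Borel function of $\theta$ and of the variables generating $\G^0_{s_k}$. The level sets of such a function can be approximated by sets with negligible boundary, as for any finite Borel measure on a Polish space. By (S1) and Step 3, $\J^\delta_\n\phi(x)\le\liminf_j\J^\delta_{\n_j}\phi(x)$. This proves \eqref{goal}.
\end{proof}

\begin{proposition}\label{consM}
Under Assumption \ref{A2}, every sequence $\eps\to0$ has a subsequence along which the following holds. The stationary laws of $Y^\eps$ converge to a probability $\mu$ on $E$. There are $\beta$, $\n$ and $h_j\to0$ such that, for all $f$ and $\sigma$, \eqref{LKf} is a limit operator and \eqref{C} holds.
\end{proposition}
\begin{proof}
Let $\n_{j,\eps}$ be the block $[0,1/j]$ under $\PP^\eps_\pi$. Its mean occupation measure is the stationary law of $Y^\eps$. Choose the subsequence so that these laws converge on $\bar E$, and so that $\J_{\n_{j,\eps}}\phi(x)$ has a limit $D_j(\mathsf p)$ for every $j$ and every $\mathsf p\in\mathcal P$.

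By \eqref{Tpi} and a diagonal choice, there are $\bar\eps_j\to0$ with the following property. For any $\eps_j\le\bar\eps_j$ in the subsequence, the blocks $\n_{j,\eps_j}$ are tight, and $\J_{\n_{j,\eps_j}}\phi(x)-D_j(\mathsf p)\to0$ for $\mathsf p\in\mathcal P$.

Apply Theorem \ref{LK} to one such choice, and keep only the indices $j$ that it selects. For any other choice of $\eps_j\le\bar\eps_j$, the operators $\J_{\n_{j,\eps_j}}$ converge to $\A$ on $\mathcal P$. By Lemma \ref{split} they converge for every problem. This means that
\[
\lim_j\limsup_{\eps\to0}\big|j\,(\bar Q^\eps_{1/j}\phi(x)-\phi(x))-\A\phi(x)\big|=0 .
\]
Now \eqref{C} follows from the last statement of Lemma \ref{mix}.
\end{proof}

\subsection{The effective operator for affine volatility}
Let $B$ be an $r$-dimensional Brownian motion, and for $z\ge0$ let
\[
\tau(z):=\inf\{s\ge0:\ z+\gamma\cdot B_s-s=0\}.
\]
The process $\tau$ has stationary independent increments, and $\E e^{-q\tau(z)}=e^{-z\Phi(q)}$. The cell problem is
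\begin{equation}\label{cell}
P_z\phi(x):=\sup_u\E\,\phi(X_{\tau(z)}),\qquad dX_s=\tilde f(X_s,\infty,u_s)\,ds+\tilde\sigma(X_s,\infty,u_s)\,dB_s,\quad X_0=x .
\end{equation}
By (S1), $P_z\phi(x)$ is continuous in $z$. If $\gamma=0$, then $\tau(z)=z$ and $P_z$ is the Bellman semigroup $S_z$ of $\tilde G_\infty$.

\begin{lemma}\label{DN}
For $\phi\in\D$ the limit $\B\phi(x):=\lim_{z\to0}(P_z\phi(x)-\phi(x))/z$ exists. If $\gamma=0$, then $\B=\tilde G_\infty$.
\end{lemma}
\begin{proof}
The quotient is $\J_{\n_z}\phi(x)$ for the environment with $\n_z=\PP/z$, $Y\equiv\infty$ and $\zeta=\tau(z)$. These environments are tight, because $\n_z[1-e^{-q\zeta}]\le\Phi(q)$. If $\gamma=0$, apply \eqref{spl} with $\delta=z$.

If $\gamma\ne0$, the mass of $\lambda^\delta_{\n_z}$ is at most $2\delta\Phi(1/\delta)$, which tends to $0$ with $\delta$. By (S3),
\[
\J^\delta_{\n_z}\phi(x)=\int_0^\infty(P_{z'}\phi(x)-\phi(x))\,\frac{\mathsf k_\delta(z,z')}z\,dz',
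\]
where $\mathsf k_s$ is the density of $z+\gamma\cdot B_s-s$ killed at $0$. With $a=|\gamma|^2$, the reflection principle and Girsanov's theorem give
\begin{equation}\label{killed}
\mathsf k_s(z,z')=\frac2{\sqrt{2\pi as}}\exp\Big(\frac{z-z'}a-\frac s{2a}-\frac{z^2+z'^2}{2as}\Big)\sinh\frac{zz'}{as}.
\end{equation}
So $\J^\delta_{\n_z}\phi(x)$ converges as $z\to0$, for each $\delta>0$. By \eqref{spl}, the quotient has the Cauchy property.
\end{proof}

\begin{proposition}\label{consA}
Under Assumption \ref{A3},
\begin{equation}\label{affop}
\A\phi=\int_0^\infty G_y\phi\,\mu(dy)+(b-\bar y)\,\B\phi+\int_0^\infty(P_z\phi-\phi)\,\nu(dz)
\end{equation}
is a limit operator, and \eqref{C} holds along every sequence $h_j\to0$.
\end{proposition}
\begin{proof}
We shall use the continuity theorem for subordinators \cite[Ch.~15]{Ka} in the following form. If $\int(1-e^{-qs})\,\Pi_j(ds)\to cq+\int(1-e^{-qs})\,\Pi(ds)$ for all $q>0$, then $(s\wedge1)\Pi_j\to c\,\delta_0+(s\wedge1)\Pi$ weakly on $[0,\infty)$.

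\Step{1}{Reduction to blocks}
Suppose that \eqref{C} fails. Along a subsequence of $j$, there are then $\eta>0$ and $c_j>0$ with the following property. For arbitrarily small $\eps$, there is an event $\Gamma\in\F_{t_j}$ of probability at least $c_j$ on which the difference in \eqref{C} is either always above $\eta$ or always below $-\eta$. By \eqref{block}, the corresponding block $\n_j$ satisfies $|\J_{\n_j}\phi(x)-\A\phi(x)|\ge\eta$.

We read $R$ as a function of the clock, and set $b_0=b$ if $\gamma=0$ and $b_0=0$ otherwise. By Lemma \ref{aff}, we can take $\eps=\eps_j\to0$ so fast that
\begin{gather}
\n_j[1-e^{-q\zeta}]\to q+\psi(\Phi(q))=:(1+b_0)q+\int(1-e^{-qs})\,\Pi(ds)\qquad(q>0),\label{b1}\\
\n_j[R_\zeta\wedge1]\to0,\qquad\text{and}\qquad\mu_{\n_j}\to\mu\ \text{ if }\gamma=0.\label{b2}
\end{gather}
By \eqref{b1} the blocks are tight. We show that \eqref{b1} and \eqref{b2} imply $\J_{\n_j}\phi(x)\to\A\phi(x)$. This gives a contradiction. Applied with $\Gamma$ the whole space, it also shows that $\A$ is a limit operator.

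\Step{2}{The local part}
Let $\delta_j\to0$ slowly enough. By \eqref{b1} and \eqref{occ}, any weak limit $\lambda$ of $\lambda^{\delta_j}_{\n_j}$ has mass $1+b_0$, and $w^{-1}\lambda$ is a probability and a limit point of $\mu_{\n_j}$. If $\gamma\ne0$, then $\lambda$ and $w^{-1}\lambda$ both have mass $1$, so $\lambda=\delta_0$. If $\gamma=0$, we use \eqref{b2}. In both cases
\begin{equation}\label{b3}
\lambda^{\delta_j}_{\n_j}\to w\mu+(b_0-\bar y)\,\delta_\infty .
\end{equation}

\Step{3}{The nonlocal part}
Fix $\delta>0$ and work on $\{\zeta>\delta\}$, which has bounded measure. Here $o(1)$ denotes terms that tend to $0$ in $\n_j$-measure. Let $B_s=\tilde W_{\delta+s}-\tilde W_\delta$, and let $\nu_j^\delta$ be the image of $\n_j|_{\{\zeta>\delta\}}$ under $R_\delta$.

In the clock,
\[
dR=dZ^\eps+\sqrt{\frac Y{1+Y}}\,\gamma\cdot d\tilde W-\frac Y{1+Y}\,ds,\qquad\int_0^\zeta\frac{ds}{1+Y_s}=h_j .
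\]
The interval $[\delta,\zeta]$ lasts at most $h_j$ in calendar time. By the strong Markov property, the increment of $Z^\eps$ over it is $o(1)$. Hence
\[
R_{\delta+s}=R_\delta+\gamma\cdot B_s-s+o(1),\qquad\text{uniformly for }0\le s\le\zeta-\delta .
\]
Recall that $R\ge0$ and $R_\zeta=o(1)$. So for every $\eta'>0$, outside a set of vanishing measure,
\[
\tau((R_\delta-\eta')^+)\le\zeta-\delta\le\tau(R_\delta+\eta').
\]
Since $B$ is independent of $R_\delta$ and $\tau$ has stationary increments, it follows that
\begin{equation}\label{hit}
\zeta-\delta=\tau(R_\delta)+o(1).
\end{equation}
Moreover $Y\to\infty$ in measure on $[\delta,\zeta]$. By (S1) we may therefore replace the system on $[\delta,\zeta]$ by \eqref{cell} with $z=R_\delta$, uniformly in the control. By (S3), the additional information in the filtration does not change the value of \eqref{cell}. Thus
\begin{equation}\label{b4}
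\J^\delta_{\n_j}\phi(x)-\int(P_z\phi(x)-\phi(x))\,\nu_j^\delta(dz)\to0 .
\end{equation}
By \eqref{hit} and \eqref{b1},
\[
\int(1-e^{-z\Phi(q)})\,\nu_j^\delta(dz)\to\int(1-e^{-q(s-\delta)^+})\,\Pi(ds).
\]
As $\delta\to0$ the right-hand side increases to $\psi(p)-b_0p$, where $p=\Phi(q)$. So, if $\delta_j\to0$ slowly enough, \eqref{b4} holds with $\delta=\delta_j$, and
\[
(z\wedge1)\,\nu_j^{\delta_j}\to(b-b_0)\,\delta_0+(z\wedge1)\,\nu .
\]
By Lemma \ref{DN}, the function $(P_z\phi(x)-\phi(x))/(z\wedge1)$ is bounded and continuous on $[0,\infty)$. Therefore
\[
\J^{\delta_j}_{\n_j}\phi(x)\to(b-b_0)\,\B\phi(x)+\int(P_z\phi(x)-\phi(x))\,\nu(dz).
\]
We conclude by \eqref{spl} and \eqref{b3}, since $(b_0-\bar y)\tilde G_\infty=(b_0-\bar y)\B$ in both cases.
\end{proof}

\section{The Convergence Theorem}\label{6}
\begin{theorem}[Convergence Theorem]\label{main}
Let Assumption \ref{A1} hold, and let $g$ be bounded and continuous.
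\begin{itemize}
\item[(a)] Under Assumption \ref{A2}, every sequence $\eps\to0$ has a subsequence, with an associated triple $(\mu,\beta,\n)$, along which the conclusion below holds with $\A$ given by \eqref{LKf}. The subsequence and the triple do not depend on $f,\sigma,g,T$, and $\mu$ is the limit of the stationary laws of $Y^\eps$.
\item[(b)] Under Assumption \ref{A3}, the conclusion below holds for the whole family, with $\A$ given by \eqref{affop}.
\end{itemize}
Problem \eqref{eff} has a unique bounded continuous viscosity solution $V$, and
\[
V^\eps(t,x)\to V(t,x)\quad\text{in probability, for every }(t,x)\in[0,T]\times\R^n .
\]
If $\F_0$ is trivial, then $V^\eps(0,\cdot)\to V(0,\cdot)$ locally uniformly.
\end{theorem}
\begin{proof}
By Section \ref{3} and Propositions \ref{consM} and \ref{consA}, in both cases $\A$ is a limit operator and \eqref{T} and \eqref{C} hold. We use nothing else.

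\Step{1}{Semilimits in probability}
Define the deterministic bounded functions
\[
\overline v(t,x)=\plimsup V^\eps(t,x),\qquad\underline v(t,x)=-\plimsup(-V^\eps(t,x)).
\]
By \eqref{T}, for every $L>0$,
\begin{equation}\label{tail}
\plimsup\ \PP(\Lambda^\eps(t,t+h)>L\mid\F_t)\le2h\Psi(1/L).
\end{equation}
We apply (S1) conditionally on $\F_t$. It shows that $\overline v$ and $\underline v$ are continuous in $x$, uniformly in $t$, and that they tend to $g$ locally uniformly as $t\to T$. Let $\overline V$ be the upper semicontinuous envelope of $\overline v$, and $\underline V$ the lower semicontinuous envelope of $\underline v$.

\Step{2}{Dynamic programming}
We claim that for $\phi\in C_b$
\begin{equation}\label{dpp}
\overline v(t+h,\cdot)\le\phi\quad\Longrightarrow\quad(V^\eps(t,x)-Q^\eps_{t,t+h}\phi(x))^+\to0\ \text{ in probability},
\end{equation}
and symmetrically for $\underline v$.

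Let $\eta>0$. Take a Borel map $\xi\mapsto[\xi]$ with finite range, which moves the points of a large ball by a small amount. By \eqref{tail} and (S1), we can choose it so that the following holds for small $\eps$ and all controls: restarting the system at time $t+h$ from $[X(t+h)]$ changes $g(X(T))$ and $\phi(X(t+h))$ by at most $\eta$ in $L^1$. We optimize first over the control after $t+h$, using (S2) at each of the finitely many restarting points. It follows that $V^\eps(t,x)$ is within $\eta$ in $L^1$ of
\[
\esssup_u\E\big[V^\eps(t+h,[X(t+h)])\mid\F_t\big].
\]
On the finite range of $[\cdot]$ we have $(V^\eps(t+h,\cdot)-\phi)^+\to0$ in $L^1$. So the variable in \eqref{dpp} has expectation at most $2\eta+o(1)$, which proves the claim.

\Step{3}{$\overline V$ and $\underline V$ are a sub- and a supersolution}
Let $\overline V-\phi-\vartheta$ attain at $(t,x)$ its maximum over $I\times\R^n$. We may assume that the maximum is $0$. By the equicontinuity in $x$, there are $t_j$ with $|t_j-t|\le h_j^2$ and $\overline v(t_j,x)\ge\overline V(t,x)-h_j^2$. For large $j$ we have $\overline v(t_j+h_j,\cdot)\le\phi+\vartheta(t_j+h_j)$. Then \eqref{dpp} and \eqref{C} give
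\[
\phi(x)+\vartheta(t)-h_j^2\le\overline v(t_j,x)\le\vartheta(t_j+h_j)+\phi(x)+h_j\A\phi(x)+o(h_j).
\]
Hence $-\vartheta'(t)-\A\phi(x)\le0$. The proof for $\underline V$ is symmetric.

\Step{4}{Convergence}
By Theorem \ref{comp}, $\overline V\le\underline V$ for $t>0$. So the four functions coincide there with a continuous solution $V$, and $V^\eps\to V$ in probability.

To reach $t=0$, apply \eqref{dpp} and its counterpart with $\phi=V(h,\cdot)$. By \eqref{tail} and the equicontinuity of $V(h,\cdot)$,
\[
V(h,x)-o(1)\le\underline v(0,x)\le\overline v(0,x)\le V(h,x)+o(1)\qquad\text{as }h\to0,
\]
locally uniformly in $x$. So $V$ extends continuously to $t=0$, and convergence holds there too. If $\F_0$ is trivial, the functions $V^\eps(0,\cdot)$ are deterministic and asymptotically equicontinuous, so they converge locally uniformly. Uniqueness follows from Theorem \ref{comp}.
\end{proof}

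\begin{corollary}\label{iff}
Along the subsequence of Theorem \ref{main}(a), $\Lambda^\eps(0,t)$ converges in law to the value at time $t$ of the subordinator with drift $\int w\,d\mu+\beta(\partial E)$ and L\'evy measure $\n(\zeta\in\cdot)$. Consequently:
\begin{itemize}
\item[i)] the effective operator is local for all $f,\sigma$ if and only if the limit of $\Lambda^\eps(0,1)$ is deterministic;
\item[ii)] the averaged equation \eqref{avg} gives the limit for all $f,\sigma,g,T$ if and only if $\Lambda^\eps(0,1)\to\int w\,d\mu$ in probability.
\end{itemize}
\end{corollary}
\begin{proof}
Take $f=w(y)e_1$ and $\sigma=0$. Then $\E V^\eps(0,x)=\E g(x+\Lambda^\eps(0,T)e_1)$, and $\A$ is the generator of the stated subordinator, acting in the direction $e_1$. For $g\in\D$ its transition semigroup gives a classical solution of \eqref{eff}, hence the viscosity solution. This proves the convergence in law and the necessity of both conditions. Conversely, the condition in i) forces $\n=0$, and that in ii) forces $\n=0$ and $\beta=0$.
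\end{proof}

\begin{remark}
Let $Y^\eps(t)=Y(t/\eps)$, where $Y$ is ergodic in total variation and $\int w\,d\mu<\infty$. The condition in ii) is then the ergodic theorem. If the coefficients are bounded in $y$, we can take any $\mu$-integrable weight $w$ that tends to infinity. For bounded payoffs this recovers the effective equations of \cite{BCM,BCS}.
\end{remark}

\section{Applications and examples}\label{7}
\subsection{The BNS model}
Take $K(t)=e^{-t}$ and $\gamma=0$. The effective equation is
\begin{equation}\label{bns}
-V_t-\int G_yV\,\mu(dy)-(b-\bar y)\,\tilde G_\infty V-\int_0^\infty(S_zV-V)\,\nu(dz)=0 .
\end{equation}
Each of the terms occurs. Below $Z$ is a fixed subordinator.

\begin{itemize}
\item The scaling of \cite{BCS} is $Z^\eps(t)=\eps Z(t/\eps)$. If $\E Z(1)<\infty$, then $\nu=0$ and $b=\bar y$. So \eqref{avg} holds for subordinators and unbounded variance.
\item If $Z^\eps$ has jumps of size $\sqrt\eps$ at rate $1/\sqrt\eps$, then $\psi(p)=p$ and $\chi=0$. The operator is $G_0+\tilde G_\infty$. It is local, but it is not the average of $G_y$ for $\mu=\delta_0$.
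\item If $Z^\eps=Z$, then $\mu=\delta_b$, and $\nu$ is the L\'evy measure of $Z$, which is arbitrary.
\item If $\PP(Z(1)>z)\sim cz^{-\alpha}$ with $0<\alpha<1$, the normalization that keeps the integrated variance tight is $Z^\eps(t)=\eps^{1/\alpha}Z(t/\eps)$. Then $\psi(p)=c\,\Gamma(1-\alpha)p^\alpha$ and $\chi=0$, and \eqref{bns} reads
\[
-V_t-G_0V-c\alpha\int_0^\infty(S_zV-V)\,\frac{dz}{z^{1+\alpha}}=0 .
\]
When $\tilde G_\infty$ is linear, the last term is $c\,\Gamma(1-\alpha)(-\tilde G_\infty)^\alpha V$.
\end{itemize}

\subsection{The Heston and rough Heston models}
Take $\gamma\ne0$ and $Z^\eps(t)=bt$ with $b>0$. The effective equation is
\begin{equation}\label{heston}
-V_t-G_0V-b\,\B V=0 .
\end{equation}
It does not depend on $K$, so roughness has no effect on the limit of any of these control problems. The Bellman equation of the cell problem, for $\mathsf U(x,z)=P_z\phi(x)$ in $\{z>0\}$, is
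\[
\max_{u\in U}\Big\{\tilde f\cdot D_x\mathsf U+\tfrac12\tr(\tilde\sigma\tilde\sigma^TD^2_{xx}\mathsf U)+\tilde\sigma\gamma\cdot D_x\mathsf U_z\Big\}+\tfrac12|\gamma|^2\mathsf U_{zz}-\mathsf U_z=0,\qquad\mathsf U(\cdot,0)=\phi,
\]
with the coefficients evaluated at $y=\infty$. Thus $\B\phi=\mathsf U_z(\cdot,0)$ is a Dirichlet-to-Neumann map. Leverage enters through the mixed derivative.

Let $V^{\rm H}$ solve \eqref{heston}. Let $V^{\rm BNS}$ solve \eqref{bns} for the inverse Gaussian subordinator $Z^\eps=Z$ with exponent $b\Phi$. By Lemma \ref{aff}, the integrated variances of the two models have the same limit law.

\begin{proposition}\label{order}
Assume that there is no leverage, that is, $\tilde\sigma(x,\infty,u)\gamma=0$ for all $x,u$. Then $V^{\rm H}\le V^{\rm BNS}$, with equality if there is no control. There is a control problem for which the inequality is strict at some point.
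\end{proposition}
\begin{proof}
The state in \eqref{cell} is driven by the component of $B$ orthogonal to $\gamma$. Revealing the whole path of $\gamma\cdot B$ at time $0$ can only increase the value. Hence
\begin{equation}\label{info}
P_z\phi(x)\le\E\big[S_{\tau(z)}\phi(x)\big],
\end{equation}
with equality if there is no control. Subtract $\phi(x)$, divide by $z$ and let $z\to0$. By the continuity theorem, the right-hand side tends to $\int(S_s\phi(x)-\phi(x))\,\Pi_0(ds)$, where $\Pi_0$ is the L\'evy measure of $\Phi$. So $\A^{\rm H}\le\A^{\rm BNS}$, and the first two claims follow from Theorem \ref{comp}.

For the last claim take $n=2$, $U=[-1,1]$, $f=y\,(1,u)$ and $\sigma=0$. Then $X^1$ is the realized variance, and $X^2$ is the risk premium earned by the position $u$. Let $c\in C_c^\infty((1,\infty))$ take both signs, and let $g\in\D$ be equal to $c(x_1)x_2$ on $\{|x_2|\le x_1\}$. Then $S_sg(0)=s|c(s)|$. In \eqref{cell} the optimal control is the sign of the conditional expectation of $c(\tau(z))$. So, for $\phi=g$ and $x=0$, the gap in \eqref{info} is
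\[
\int_0^\infty\!\!\int_0^\infty\Big(\E|c(s+\tau(z'))|-|\E\,c(s+\tau(z'))|\Big)\,\mathsf k_s(z,z')\,dz'\,ds .
\]
The bracket is nonnegative. It is positive for $s<1$, because $\tau(z')$ has a positive density on $(0,\infty)$. By \eqref{killed}, $\mathsf k_s(z,z')/z$ has a positive limit as $z\to0$. Fatou's lemma then gives $\A^{\rm H}g(0)<\A^{\rm BNS}g(0)$. By \eqref{C} with $t_j=T-h_j$, in both models $V(T-h,0)=g(0)+h\A g(0)+o(h)$. Hence $V^{\rm H}(t,0)<V^{\rm BNS}(t,0)$ for $t<T$ close to $T$.
\end{proof}

The gap is the value of information. A BNS burst reveals its total variance when it starts, whereas a Heston burst reveals it gradually. This is why the filtration of $\n$ cannot be dropped from \eqref{LKf}.

\subsection{Merton's problem}
Consider the BNS model with $Z^\eps=Z$ independent of $W$, in the filtration generated by these two processes. The wealth solves
\[
dX=Xu\,(\alpha Y^\eps\,dt+\sqrt{Y^\eps}\,dW),\qquad u\in[0,1],
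\]
and the utility is $g(x)=x^p$, with $0<p<1$ and $u^*:=\alpha/(1-p)\in(0,1)$. Put $\kappa=p\alpha^2/(2(1-p))$, and assume that $\nu\ne0$ and $\int_1^\infty e^{\kappa z}\nu(dz)<\infty$. Since $S_zg=e^{\kappa z}g$, equation \eqref{bns} has the solution
\[
V(t,x)=x^pe^{(T-t)\bar h},\qquad\bar h=b\kappa+\int_0^\infty(e^{\kappa z}-1)\,\nu(dz).
\]
This payoff is unbounded, so Theorem \ref{main} does not apply as stated, but convergence can be checked directly. Conditioning on $Z$ shows that $u^*$ is optimal and that $V^\eps(0,x)=x^p\,\E e^{\kappa A(T)}$. By Lemma \ref{aff}, $A(T)\le\rho_\eps+Z(T)$ and $A(T)\to Z(T)$ in probability. Hence $V^\eps(0,x)\to V(0,x)$.

The log-price converges, in finite-dimensional distributions, to the L\'evy process $B_{Z(t)}+(\alpha-\frac12)Z(t)$. In that market the optimal growth rate of the expected utility is (see \cite{Nu})
\[
\max_{u\in[0,1]}\Big\{bp\Big(\alpha u-\frac{1-p}2u^2\Big)+\int_0^\infty\Big(\E\big(1-u+ue^{B_z+(\alpha-1/2)z}\big)^p-1\Big)\,\nu(dz)\Big\}.
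\]
The first term is at most $b\kappa$. The expectation is the payoff of a buy-and-hold strategy during a burst of length $z$. It is strictly smaller than $e^{\kappa z}$, because only the constant proportion $u^*$ is optimal. So the rate in the limit market is strictly smaller than $\bar h$. The difference is the gain from rebalancing during the jumps, which \eqref{bns} retains.

\begin{thebibliography}{99}
\bibitem{AAS} E. Abi Jaber, E. Attal, A. S\o jmark, \emph{Volterra clocks and their pure-jump limits: hitting times of curved boundaries}, arXiv:2605.29073.
\bibitem{AD} E. Abi Jaber, N. De Carvalho, \emph{Reconciling rough volatility with jumps}, arXiv:2303.07222.
\bibitem{ALP} E. Abi Jaber, M. Larsson, S. Pulido, \emph{Affine Volterra processes}, Ann. Appl. Probab. 29 (2019).
\bibitem{AB} O. Alvarez, M. Bardi, \emph{Singular perturbations of nonlinear degenerate parabolic PDEs: a general convergence result}, Arch. Ration. Mech. Anal. 170 (2003).
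\bibitem{BCM} M. Bardi, A. Cesaroni, L. Manca, \emph{Convergence by viscosity methods in multiscale financial models with stochastic volatility}, SIAM J. Financial Math. 1 (2010).
\bibitem{BCS} M. Bardi, A. Cesaroni, A. Scotti, \emph{Convergence in multiscale financial models with non-Gaussian stochastic volatility}, arXiv:1405.6514.
\bibitem{BK} M. Bardi, H. Kouhkouh, \emph{Singular perturbations in stochastic optimal control with unbounded data}, arXiv:2208.00655.
\bibitem{BI} G. Barles, C. Imbert, \emph{Second-order elliptic integro-differential equations: viscosity solutions' theory revisited}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008).
\bibitem{BS} G. Barles, P. E. Souganidis, \emph{Convergence of approximation schemes for fully nonlinear second order equations}, Asymptotic Anal. 4 (1991).
\bibitem{BNS} O. E. Barndorff-Nielsen, N. Shephard, \emph{Non-Gaussian Ornstein--Uhlenbeck-based models and some of their uses in financial economics}, J. R. Stat. Soc. Ser. B 63 (2001).
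\bibitem{BPSZ} M. Beiglb\"ock, G. Pammer, S. Schrott, X. Zhang, \emph{Representing general stochastic processes as martingale laws}, arXiv:2312.16725.
\bibitem{BF} A. Bondi, M. Forde, \emph{L\'evy processes as weak limits of rough Heston models}, preprint.
\bibitem{CS} L. Caffarelli, L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007).
\bibitem{CG} F. Cipriani, G. Grillo, \emph{Hypercontractivity, Nash inequalities, and subordination for classes of nonlinear semigroups}, arXiv:0704.3527.
\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992).
\bibitem{EM} N. El Karoui, S. M\'el\'eard, \emph{Martingale measures and stochastic calculus}, Probab. Theory Related Fields 84 (1990).
\bibitem{FPS} J.-P. Fouque, G. Papanicolaou, K. R. Sircar, \emph{Derivatives in Financial Markets with Stochastic Volatility}, Cambridge University Press, 2000.
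\bibitem{HK} D. N. Hoover, H. J. Keisler, \emph{Adapted probability distributions}, Trans. Amer. Math. Soc. 286 (1984).
\bibitem{Ka} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.
\bibitem{KM} H. J. Kushner, L. F. Martins, \emph{Numerical methods for stochastic singular control problems}, SIAM J. Control Optim. 29 (1991).
\bibitem{Mc} R. McCrickerd, \emph{Fast-excursion limit of the Heston model}, arXiv:2606.06737.
\bibitem{Me} S. Mechkov, \emph{Fast-reversion limit of the Heston model}, preprint, 2015.
\bibitem{Nu} M. Nutz, \emph{Power utility maximization in constrained exponential L\'evy models}, Math. Finance 22 (2012).
\bibitem{SSV} R. L. Schilling, R. Song, Z. Vondra\v cek, \emph{Bernstein Functions}, 2nd ed., de Gruyter, 2012.
\bibitem{Z} Q. Zhang, \emph{Jump limits of continuous multiscale diffusions: homogenization under heavy-tailed activity bursts}, arXiv:2610.20302.
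\bibitem{ZZZ} Q. Zhang, Y. Zhang, A. Zhang, \emph{Singular perturbations of nonlocal HJB equations in multiscale stochastic control}, arXiv:2410.22141.
\end{thebibliography}
\end{document}
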